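\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ps}{\on{Ps-Id}}
\newcommand{\Se}{\on{Se}}
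\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ren}{{*,\mathrm{ren}}}
\newcommand{\bs}{\backslash}
\newcommand{\is}{\simeq}

\begin{document}
\title{Drinfeld-Gaitsgory functor and smooth base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a symmetric subgroup of a connected complex reductive group with flag manifold $X$. A theorem of T.-H.~Chen expresses the Drinfeld-Gaitsgory functor on twisted $K$-equivariant sheaves on $X$ as a composite of two Matsuki functors. We give a short proof, in the generality of Matsuki data, in which one application of smooth base change replaces the microlocal part of the original argument. The same smoothness yields short proofs of the Matsuki equivalence and of the formula for the Serre functor.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The identity functor on sheaves on a stack has kernel $\Delta_*\omega$, where $\Delta$ is the diagonal. The Verdier dual kernel $\Delta_!\bC$ defines the Drinfeld-Gaitsgory functor $\Ps$, also known as the pseudo-identity \cite{G}. This note gives a simpler proof of Chen's computation \cite{C} of this functor for the stacks that arise in the representation theory of real groups.

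Fix a connected complex reductive group $G$ with flag manifold $X$, a real form $G_\bR$, and a maximal compact subgroup $K_\bR\subset G_\bR$ with complexification $K$. Fix also a character $\lambda$ of the abstract Cartan algebra, and write $\Shv(-)_\lambda$ for the dg-category of $\lambda$-twisted sheaves. Consider the projections
\[K\bs X\xleftarrow{\ a\ }K_\bR\bs X\xrightarrow{\ b\ }G_\bR\bs X,\]
and let $a_\sharp$, $b_\sharp$ be the left adjoints of $a^*$, $b^*$. The Matsuki functors of Mirkovi\'c, Uzawa and Vilonen \cite{MUV} are
\[\Upsilon_!^{K\to G_\bR}=b_\sharp a^*,\qquad \Upsilon_*^{K\to G_\bR}=b_*a^*,\qquad \Upsilon_!^{G_\bR\to K}=a_\sharp b^*,\qquad \Upsilon_*^{G_\bR\to K}=a_*b^*.\]
In this introduction we take $K$ connected and fix an orientation of $K_\bR$.

\begin{thm}[{\cite[Theorem 1.1]{C}}]\label{intro 1}
On $\Shv(K\bs X)_\lambda$ one has, canonically,
\[\Ps_{K\bs X}\is\Upsilon_!^{G_\bR\to K}\circ\Upsilon_!^{K\to G_\bR}[-\dim_\bR X+\dim_\bR K_\bR].\]
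\end{thm}

\begin{thm}[{\cite[Corollary 1.2]{C}}]\label{intro 2}
The Serre functor of $\Shv(K\bs X)_\lambda$ is
\[\Se_{K\bs X}\is\Upsilon_*^{G_\bR\to K}\circ\Upsilon_*^{K\to G_\bR}[\dim_\bR X-\dim_\bR K_\bR].\]
\end{thm}

We prove both for an arbitrary Matsuki datum and an arbitrary twisting, with no connectedness assumption (Theorems \ref{main 1} and \ref{main 2}). An orientation sheaf then enters the formulas; see Remark \ref{orientation}, which also records a small correction to \cite{C}.

\subsection{The argument}
The $K$-orbits and the $G_\bR$-orbits on $X$ are transversal. This says exactly that the map
\[\pi=(b,a):K_\bR\bs X\to G_\bR\bs X\times K\bs X\]
is smooth. Let $p:K_\bR\bs X\times K\bs X\to K\bs X$ be the projection. For a sheaf $\cG$ on $G_\bR\bs X$ we have
\[\Ps(a_*b^!\cG)\is p_!(\pi\times\id)^!(\cG\boxtimes\Delta_!\bC)\is a_!\pi^!(\cG\boxtimes\bC).\]
The first step unwinds the definition, using that $X$ and $K_\bR$ are compact. The second is smooth base change. Hence $\Ps\circ\Upsilon_*^{G_\bR\to K}$ is a shift of $\Upsilon_!^{G_\bR\to K}$, and Theorem \ref{intro 1} follows from the Matsuki equivalence, which says that $\Upsilon_*^{G_\bR\to K}$ is inverse to $\Upsilon_!^{K\to G_\bR}$. One could quote this equivalence from \cite{MUV}. We prove it in Section \ref{proof of equivalence}, from the smoothness of $\pi$ and a homotopy along a gradient flow, so that the argument is complete.

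\subsection{Earlier work}
The prototype of these formulas is the description of the Serre functor of category $\cO$ in \cite{BBM}. The plan of showing that $\Ps$ turns $*$-averaging into $!$-averaging, and then inverting the $*$-averaging, is due to Chen, Gaitsgory and Yom Din \cite{CGY}. It was adapted to real groups in \cite{C}, and we keep it. Those papers carry out the first step for a larger class of sheaves, defined by local acyclicity in \cite{CGY} and by singular support in \cite{C}. The proof in \cite[Section 5]{C} sets up singular support on stacks, rewrites the two sides separately, constructs a morphism between them, and shows it is invertible by the theorem on non-characteristic inverse images. None of these steps is needed here. Expressing transversality as smoothness of an action map is a standard device (compare \cite[Section 3]{CGY}). Our point is that base change along this map already computes $\Ps$.

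The idea of proving the Matsuki equivalence by hyperbolic restriction comes from \cite[Theorem 5.2]{CY} and \cite[Proposition 1.4.2]{CGY}, and is sketched for real flows in \cite[Theorem 4.2]{C}. Our version needs no real analogue of Braden's theorem \cite{Br}: on the sheaves that occur, smoothness makes his comparison map invertible. The homotopy in Lemma \ref{contraction} is the usual contraction argument (compare \cite[Section 3.7]{KS}).

In \cite{C}, Theorem \ref{intro 2} is deduced from the theorem that $\Se$ and $\Ps$ are mutually inverse \cite{GY,AGKRRV2}. We prove it directly. For related later work, see \cite{IY} on the Matsuki equivalence as a Ringel duality, and \cite{GRV} on Serre functors and intertwining functors.

\section{Sheaves on quotient stacks}
\subsection{}\label{conventions}
We use the sheaf theory in which the theorem is stated in \cite[Section 2]{C}. It is the real version of the formalism of \cite[Appendix F]{AGKRRV1} (cited in \cite{C} as Appendix C). Our stacks are quotients of semi-analytic sets by Lie groups. As in \cite{C}, it is understood that the six operations along the representable maps that occur preserve constructibility. This is automatic for semi-algebraic actions, such as those of the introduction.

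For a space $S$, the category $\Shv(S)$ is the ind-completion of the dg-category of bounded constructible complexes of $\bC$-vector spaces. For a stack it is the limit of these categories under $!$-pullback. It is compactly generated by the $!$-pushforwards of constructible complexes on an atlas. Compact objects are constructible, and they are preserved by Verdier duality $\bD$ and by tensoring with constructible complexes. We put $\cF\otimes^!\cF'=\Delta^!(\cF\boxtimes\cF')$. A functor is \emph{continuous} if it preserves colimits. A constructible complex is \emph{lisse} if its cohomology sheaves are locally constant. We write $d_S=\dim_\bR S$.

A \emph{twisting} $\lambda$ is a gerbe for the discrete group $\bC^\times$. For instance, a character of the abstract Cartan algebra defines one on $G\bs X$ when $X$ is the flag manifold. The category $\Shv(S)_\lambda$ is formed by the same recipe. Twistings are locally trivial and add under tensor product, and everything in this section holds for twisted sheaves.

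\subsection{Smooth maps}\label{smooth maps}
If $g$ is smooth, then $\omega_g=g^!\bC$ is a shifted local system of rank one and $g^!\is g^*(-)\otimes\omega_g$. So $g^*$ has the left adjoint $g_\sharp=g_!(-\otimes\omega_g)$. For a smooth stack $S$ we have $\omega_S=\on{or}_S[d_S]$. Consider a Cartesian square of representable maps
\[\xymatrix{S'\ar[r]^{g'}\ar[d]_{k'}&S\ar[d]^{k}\\ T'\ar[r]^{g}&T.}\]
One always has $g^*k_!\is k'_!g'^*$ and $g^!k_*\is k'_*g'^!$. When $g$ is smooth, tensoring the first isomorphism with $\omega_g$ gives
\begin{equation}\label{sbc}
g^!k_!\is k'_!g'^!.
\end{equation}
The first isomorphism also gives, by adjunction, the \emph{exchange map} $g'^*k^!\to k'^!g^*$. It is compatible with horizontal and vertical pasting of squares, and it is invertible if $g$ or $k$ is smooth (see, e.g., \cite[Lemma 4.5.13]{HM}).

\subsection{Averaging functors}\label{averaging}
Let $H$ act on $S$, let $U\subset H$ be a closed subgroup, and let $g:U\bs S\to H\bs S$ be the projection. The functors $g^*$, $g_*$, $g_\sharp$ are those denoted $\on{oblv}_{H/U}$, $\on{Av}_*^{H/U}$, $\on{Av}_!^{H/U}$ in \cite{C}. They are continuous.

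Suppose that $H/U$ is contractible. By homotopy invariance, $g^*$ is fully faithful and its image contains every lisse complex \cite[Sections 1.9 and 3.7]{BL}. In particular
\begin{equation}\label{ff}
g_\sharp g^*\is\Id\is g_*g^*.
\end{equation}
Moreover $\omega_g$ is the pullback of an invertible object on $H\bs S$. Thus $g^!$ and $g^*$ differ by tensoring with this object, and so do $g_\sharp$ and $g_!$.

\subsection{Renormalized direct image}
For a map $g$, let $g_\ren$ be the continuous functor that agrees with $g_*$ on compact objects. It satisfies base change against $!$-pullback and the projection formula for $\otimes^!$. If $k$ is representable, then $k_\ren=k_*$ and $(gk)_\ren\is g_\ren k_*$. These facts belong to the formalism of \cite{AGKRRV1}.

\begin{lemma}\label{proper}
Let $Z$ be the quotient of a compact manifold $X$ by a compact Lie group. For any stack $T$, the projection $p:Z\times T\to T$ satisfies $p_!\is p_\ren$ canonically.
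\end{lemma}
\begin{proof}
Let $g:S\to S'$ be a map whose diagonal $\delta$ is proper, and let $q_1,q_2:S\times_{S'}S\to S$ be the projections. The counit $\delta_*\delta^!=\delta_!\delta^!\to\Id$ gives
\[\Id\is(q_2)_\ren\,\delta_*\delta^!q_1^!\to(q_2)_\ren\,q_1^!\is g^!g_\ren,\]
hence a map $\nu_g:g_!\to g_\ren$. This is the usual map forgetting supports (compare \cite[Lecture VI]{S}). It is compatible with composition, and invertible when $g$ is representable and proper.

The diagonal of $p$ is proper because the group is compact. Let $\sigma:X\times T\to Z\times T$ be the quotient map. Both $\sigma$ and $p\sigma$ are representable and proper, so $\nu_p$ is invertible on the image of $\sigma_!$. This image generates under colimits, since $\sigma^!$ is conservative. As $p_!$ and $p_\ren$ are continuous, $\nu_p$ is invertible.
\end{proof}

\section{The Drinfeld-Gaitsgory functor and transversality}\label{DG}
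\subsection{}
Let $Y$ be a stack with a twisting $\lambda$. The twisting $(-\lambda,\lambda)$ is trivial along the diagonal, so $\Delta_!\bC_Y$ is an object of $\Shv(Y\times Y)_{-\lambda,\lambda}$. By definition,
\[\Ps_Y(\cF)=(p_2)_\ren(p_1^!\cF\otimes^!\Delta_!\bC_Y),\qquad\cF\in\Shv(Y)_\lambda,\]
where $p_1,p_2:Y\times Y\to Y$ are the projections.

\subsection{}\label{setup}
Let a Lie group $G$ act on a compact real analytic manifold $X$. Let $H^\pm\subset G$ be Lie subgroups, and let $U_c\subset H^+\cap H^-$ be a compact subgroup. Put
\[Z=U_c\bs X,\qquad Y^\pm=H^\pm\bs X,\qquad Y^+\xleftarrow{\ a\ }Z\xrightarrow{\ b\ }Y^-.\]
We fix a twisting $\lambda$ on $G\bs X$ and pull it back to these stacks. We assume that the $H^+$-orbits are transversal to the $H^-$-orbits, that is, $\mathfrak h^+x+\mathfrak h^-x=T_xX$ for all $x\in X$.

\begin{lemma}\label{smooth}
The map $\pi=(b,a):Z\to Y^-\times Y^+$ is smooth.
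\end{lemma}
\begin{proof}
Its base change to the atlas $X\times X$ is
\[(H^-\times H^+\times X)/U_c\to X\times X,\qquad(h_-,h_+,x)\mapsto(h_-x,h_+x).\]
By equivariance it suffices to look at the differential at $(1,1,x)$. It sends $(\xi_-,\xi_+,v)$ to $(\xi_-x+v,\xi_+x+v)$, and this is surjective by transversality.
\end{proof}

\begin{proposition}\label{key}
For $\cG\in\Shv(Y^-)_\lambda$ we have, canonically and naturally in $\cG$,
\[\Ps_{Y^+}(a_*b^!\cG)\is a_\sharp(b^!\cG\otimes\omega_Z^{-1}).\]
\end{proposition}
\begin{proof}
Let $q$ and $p$ be the projections of $Z\times Y^+$ to $Z$ and $Y^+$. Base change gives $p_1^!a_*\is(a\times\id)_*q^!$. By the projection formula and Lemma \ref{proper},
\[\Ps_{Y^+}(a_*b^!\cG)\is p_\ren\bigl(q^!b^!\cG\otimes^!(a\times\id)^!\Delta_!\bC\bigr)\is p_!(\pi\times\id)^!(\cG\boxtimes\Delta_!\bC).\]
Now $\cG\boxtimes\Delta_!\bC\is(\id\times\Delta)_!(\cG\boxtimes\bC)$, and the graph $\gamma=(\id,a)$ fits into a Cartesian square
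\[\xymatrix@C=4em{Z\ar[r]^-{\pi}\ar[d]_{\gamma}&Y^-\times Y^+\ar[d]^{\id\times\Delta}\\ Z\times Y^+\ar[r]^-{\pi\times\id}&Y^-\times Y^+\times Y^+.}\]
The horizontal maps are smooth by Lemma \ref{smooth}. Since $p\gamma=a$, formula \eqref{sbc} gives
\[\Ps_{Y^+}(a_*b^!\cG)\is a_!\pi^!(\cG\boxtimes\bC).\]
Finally $\pi^!(\cG\boxtimes\omega_{Y^+})\is b^!\cG$, and therefore
\[\pi^!(\cG\boxtimes\bC)\is b^!\cG\otimes a^*\omega_{Y^+}^{-1}\is b^!\cG\otimes\omega_Z^{-1}\otimes\omega_a.\qedhere\]
\end{proof}

\section{Matsuki duality}
\subsection{}
Let $G$, $X$, $H^\pm$ be as in Section \ref{setup}. Put $U=H^+\cap H^-$, and let $U_c\subset U$ be a maximal compact subgroup. As in \cite{C}, the manifold $X$ is compact and $U/U_c$ is contractible.

\begin{definition}[{\cite[Section 5]{MUV}, \cite[Definition 4.1]{C}}]
We call $(G,X,H^+,H^-)$ a \emph{Matsuki datum} if the two families of orbits are transversal, both $H^\pm/U$ are contractible, and $X$ carries an invariant metric and an invariant Bott-Morse function $f$ whose gradient flow $\Phi$ has the following properties.
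\begin{enumerate}
\item Each trajectory lies in one $H^+$-orbit and in one $H^-$-orbit.
\item The critical set is a finite union of $U$-orbits $\cO$.
\item The sets $\cO^\pm=\{x\mid\lim_{t\to\pm\infty}\Phi_t(x)\in\cO\}$ are precisely the $H^\pm$-orbits.
\end{enumerate}
In \cite{C}, invariant means $U$-invariant. We use only invariance under $U_c$.
\end{definition}

Replacing $f$ by $-f$ exchanges the roles of $H^+$ and $H^-$.

\begin{example}\label{example}
With the notation of the introduction, $(G,X,K,G_\bR)$ is a Matsuki datum with $U=U_c=K_\bR$. This geometric fact is proved in \cite{MUV}.
\end{example}

\subsection{}
From now on we fix a Matsuki datum and keep the notation of Section \ref{setup}. The Matsuki functors are $\Upsilon_?^{H^\pm\to H^\mp}=\on{Av}_?^{H^\mp/U}\circ\on{oblv}_{H^\pm/U}$, where $?$ is $!$ or $*$. By \eqref{ff} for the map $Z\to U\bs X$, they do not change when $U$ is replaced by $U_c$. Thus
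\[\Upsilon_!^{H^+\to H^-}=b_\sharp a^*,\quad\Upsilon_*^{H^+\to H^-}=b_*a^*,\quad\Upsilon_!^{H^-\to H^+}=a_\sharp b^*,\quad\Upsilon_*^{H^-\to H^+}=a_*b^*.\]
The spaces $H^\pm/U_c$ are contractible, so Section \ref{averaging} applies to $a$ and $b$.

\begin{thm}[Mirkovi\'c-Uzawa-Vilonen]\label{Matsuki}
The adjoint functors
\[b_\sharp a^*:\Shv(Y^+)_\lambda\rightleftarrows\Shv(Y^-)_\lambda:a_*b^*\]
are mutually inverse.
\end{thm}

\subsection{Proof of the equivalence}\label{proof of equivalence}
Let $\cD_\lambda\subset\Shv(Z)_\lambda$ be the full subcategory generated under shifts and cones by the pullbacks of constructible complexes on $Y^+$ and $Y^-$. By Section \ref{averaging} it does not matter whether we use $*$- or $!$-pullbacks. Hence $\bD$ carries $\cD_\lambda$ to $\cD_{-\lambda}$. We shall show that $a_*$ and $b_\sharp$ kill the same objects of $\cD_\lambda$.

Fix a critical orbit $\cO$. The function $f$ is constant on $\cO$ and strictly increasing on non-constant trajectories, so $\cO^+\cap\cO^-=\cO$. We obtain three Cartesian squares
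\[\xymatrix{U_c\bs\cO\ar[r]^{i_+}\ar[d]_{i_-}&U_c\bs\cO^+\ar[r]^{a_+}\ar[d]^{j_+}&H^+\bs\cO^+\ar[d]^{k_+}\\
U_c\bs\cO^-\ar[r]^{j_-}\ar[d]_{b_-}&Z\ar[r]^{a}\ar[d]^{b}&Y^+\\
H^-\bs\cO^-\ar[r]^{k_-}&Y^-.}\]
The maps $aj_-$ and $bj_+$ are smooth, since each is a base change of $\pi$ followed by a smooth projection.

\begin{lemma}\label{exchange}
For $\cE\in\cD_\lambda$, the exchange map $\beta:i_+^*j_+^!\cE\to i_-^!j_-^*\cE$ is invertible.
\end{lemma}
\begin{proof}
The exchange maps of the horizontal and the vertical rectangle factor as
\[i_+^*a_+^*k_+^!\to i_+^*j_+^!a^*\xrightarrow{\ \beta\ }i_-^!j_-^*a^*,\qquad\quad i_+^*j_+^!b^!\xrightarrow{\ \beta\ }i_-^!j_-^*b^!\to i_-^!b_-^!k_-^*.\]
The composites are invertible because $aj_-$ and $bj_+$ are smooth. The unlabelled arrows are invertible because $a$ and $b$ are smooth. So $\beta$ is invertible on the generators of $\cD_\lambda$.
\end{proof}

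\begin{lemma}\label{contraction}
For $\cE\in\cD_\lambda$, we have $k_+^!a_*\cE=0$ if and only if $i_+^*j_+^!\cE=0$.
\end{lemma}
\begin{proof}
Write $i=i_+$ and $\cA=j_+^!\cE$, so that $k_+^!a_*\cE\is(a_+)_*\cA$. The restriction of $\cA$ to the intersection of $\cO^+$ with any $H^-$-orbit is lisse. Indeed, this is clear for $\cE=a^!\cF$, it holds for $\cE=b^!\cG$ because $bj_+$ is smooth, and it passes to cones. Hence $i^*\cA$ is lisse, and $\cA$ is lisse along every trajectory.

The flow extends to a continuous $U_c$-equivariant map $h:[0,\infty]\times\cO^+\to\cO^+$, with $h_0=\id$ and $h_\infty=ir$ for a retraction $r:\cO^+\to\cO$.\footnote{This is the standard \L ojasiewicz estimate. Let $c=f(\cO)$. As $f$ is Bott-Morse and $X$ is compact, there is $\kappa>0$ with $|\nabla f|\geq\kappa|f-c|^{1/2}$ wherever $|f-c|$ is small. The forward trajectory of such a point $x\in\cO^+$ has length at most $2\kappa^{-1}|f(x)-c|^{1/2}$. So $\Phi_t$ converges locally uniformly on $\cO^+$ as $t\to\infty$.}
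Since $h$ need not be semi-analytic, we work in the equivariant derived category of all sheaves \cite{BL}, which contains the constructible one as a full subcategory. Let $\rho:[0,\infty]\times\cO^+\to\cO^+$ be the projection. The interval is contractible, so the twistings $h^*\lambda$ and $\rho^*\lambda$ are canonically identified.

Let $\cB$ be a complex on $U_c\bs\cO^+$ that is lisse along trajectories. Restriction to the two ends of the interval gives
\[r^*i^*\cB\longleftarrow\rho_*h^*\cB\longrightarrow\cB.\]
The left arrow is invertible. Indeed, by proper base change each stalk of its fiber is $R\Gamma_c$ of a lisse complex on $[0,\infty)$, which is zero. We obtain a map $\epsilon_\cB:r^*i^*\cB\to\cB$, natural in $\cB$. It is invertible at $x$ whenever $h^*\cB$ is lisse on all of $[0,\infty]\times\{x\}$. So $i^*\epsilon_\cB$ is always invertible, and $\epsilon_\cB$ is invertible if $\cB$ is lisse.

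Suppose that $(a_+)_*\cA=0$. The complex $r^*i^*\cA$ is lisse, so it lies in the image of $a_+^*$. By adjunction $\epsilon_\cA=0$. As $i^*\epsilon_\cA$ is invertible, $i^*\cA=0$.

Conversely, suppose that $i^*\cA=0$. The complex $\cM=a_+^*(a_+)_*\cA$ is lisse, because $H^+$ is transitive on $\cO^+$. The counit $e:\cM\to\cA$ satisfies $e\circ\epsilon_\cM=\epsilon_\cA\circ r^*i^*(e)=0$, so $e=0$. But $e$ is adjoint to the identity of $(a_+)_*\cA$, and therefore $(a_+)_*\cA=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Matsuki}]
For $\cE\in\cD_\lambda$ we have
\[a_*\cE=0\iff i_+^*j_+^!\cE=0\ \text{ for all }\cO\iff i_-^!j_-^*\cE=0\ \text{ for all }\cO\iff b_!\cE=0.\]
The first equivalence is Lemma \ref{contraction} and the second is Lemma \ref{exchange}. The third is Lemma \ref{contraction} for $\bD\cE$, with $H^+$ and $H^-$ exchanged. By Section \ref{averaging}, the last condition is the same as $b_\sharp\cE=0$.

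Let $\cF\in\Shv(Y^+)_\lambda$ be constructible. By \eqref{ff}, the cone of $a^*\cF\to b^*b_\sharp a^*\cF$ is killed by $b_\sharp$. Hence it is killed by $a_*$, which means that the unit $\cF\to a_*b^*b_\sharp a^*\cF$ is invertible. Likewise, for constructible $\cG\in\Shv(Y^-)_\lambda$, the cone of $a^*a_*b^*\cG\to b^*\cG$ is killed by $a_*$, hence by $b_\sharp$. So the counit is invertible on $\cG$. The functors are continuous and constructible complexes generate, so the theorem follows.
\end{proof}

\section{Main results}
\subsection{}
By Section \ref{averaging} there is a unique untwisted local system $\ell$ of rank one on $Y^+$ with $a^*\ell\is\on{or}_Z$. We have $\ell\otimes\ell\is\bC$ and $\omega_Z\is a^*\ell\,[d_X-d_{U_c}]$.

\begin{thm}\label{main 1}
For every Matsuki datum and every twisting $\lambda$ on $G\bs X$, the Drinfeld-Gaitsgory functor of $\Shv(H^+\bs X)_\lambda$ is canonically given by
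\[\Ps_{H^+\bs X}\is(-\otimes\ell)\circ\Upsilon_!^{H^-\to H^+}\circ\Upsilon_!^{H^+\to H^-}[-d_X+d_{U_c}].\]
\end{thm}
\begin{proof}
The functors $b^!$ and $b^*$ differ by an autoequivalence of $\Shv(Y^-)_\lambda$, so Proposition \ref{key} also holds with $b^*$ in place of $b^!$. Apply it to $\cG=b_\sharp a^*\cF$. By Theorem \ref{Matsuki} we have $\cF\is a_*b^*\cG$, and so
\[\Ps_{Y^+}(\cF)\is a_\sharp(b^*\cG\otimes\omega_Z^{-1})\is\ell\otimes a_\sharp b^*b_\sharp a^*\cF\,[-d_X+d_{U_c}].\qedhere\]
\end{proof}

\subsection{The Serre functor}
Recall that $\Se$ is the continuous functor characterized by natural isomorphisms of complexes $\Hom(\cF,\cF')^\vee\is\Hom(\cF',\Se(\cF))$ for compact $\cF$ and $\cF'$.

\begin{thm}\label{main 2}
In the setting of Theorem \ref{main 1} we have, canonically,
\[\Se_{H^+\bs X}\is\Upsilon_*^{H^-\to H^+}\circ\Upsilon_*^{H^+\to H^-}\circ(-\otimes\ell)[d_X-d_{U_c}].\]
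\end{thm}
\begin{proof}
Let $\cF$, $\cF'$ be compact, and put $\cA=a^*\cF$ and $\cB=b^*b_\sharp a^*\cF'$. Then $\Hom(\cF,\cF')\is\Hom(\cA,\cB)$ by Theorem \ref{Matsuki}. The complexes $\bD\cA$ and $\cB$ are $!$-pullbacks along $a$ and $b$. Since $\pi$ is smooth and $\omega_\pi\is\omega_a\otimes\omega_b\otimes\omega_Z^{-1}$, we get
\[\underline{\Hom}(\cA,\cB)\is\bD\cA\otimes^!\cB\is\bD\cA\otimes\cB\otimes\omega_Z^{-1}.\]
Call this object $\cC$. As $a_*$ is continuous, $\cA$ is compact, and hence so is $\cC$ (Section \ref{conventions}). Lemma \ref{proper} for $p:Z\to\on{pt}$ now gives $\Hom(\cA,\cB)\is p_*\cC\is p_!\cC$. Therefore
\[\Hom(\cF,\cF')^\vee\is\Hom(\cC,\omega_Z)\is\Hom(\cB,\cA\otimes\omega_Z)\is\Hom\bigl(\cF',a_*b^*b_*a^*(\cF\otimes\ell)[d_X-d_{U_c}]\bigr),\]
where the last step is adjunction.
\end{proof}

Together with Theorem \ref{Matsuki}, the two theorems recover the fact that $\Se$ and $\Ps$ are mutually inverse on $H^+\bs X$. In Example \ref{example} with $K$ connected, the complex orientation of $X$ and the orientation of $K_\bR$ trivialize $\ell$. This proves Theorems \ref{intro 1} and \ref{intro 2}.

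\begin{remark}\label{orientation}
Theorems \ref{main 1} and \ref{main 2} are \cite[Theorems 6.1--6.4]{C}, except that $\ell$ is defined there from $\on{or}_{U\bs X}$ rather than $\on{or}_{U_c\bs X}$. The two choices differ by the character through which $U_c$ acts on the orientations of $\mathfrak u/\mathfrak u_c$. They agree when $U$ is compact or connected, and so for all the Matsuki data listed in \cite{C}. When they differ, $U_c$ must be used. For example, take $X=\on{pt}$ and $G=H^\pm=\bR\rtimes\{\pm1\}$. Then $\Shv(H^+\bs X)$ is the derived category of representations of $\{\pm1\}$. Its Serre functor is the identity, whereas $\on{or}_{U\bs X}$ is the sign character.
\end{remark}

\end{document}
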